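\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{theoremA}{Theorem A}
\newtheorem*{theoremB}{Theorem B}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\cqG}{\mathbb G}
\newcommand{\dqG}{\hat{\mathbb G}}
\newcommand{\C}{\mathbb C}
\newcommand{\M}{\mathbb M}
\newcommand{\id}{\mathrm{id}}
\newcommand{\cou}{\hat\varepsilon}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Irred}{Irred}
\DeclareMathOperator{\re}{Re}

\title{Quantum expanders from property (T) \\ by a determinant argument}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Brannan, Culf and Vernooij showed that a discrete quantum group with property~(T) produces quantum expanders, both from its finite-dimensional irreducible representations and from its finite-dimensional coideals. We give one short proof of both results, with the same constants. The main step is that an action of any discrete quantum group on a finite-dimensional C*-algebra is unitary for the canonical trace. This follows from the inequality of arithmetic and geometric means applied to a determinant. Beyond the definitions, the proof uses only linear algebra and the existence of conjugates for irreducible representations of a compact quantum group.
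\end{abstract}

\section{Introduction}

Property (T) has been a source of explicit expander graphs since the work of Margulis \cite{Mar73}. Replacing permutation representations by irreducible ones leads to the dimension expanders of Lubotzky and Zelmanov \cite{LZ08} and the quantum expanders of Harrow \cite{Har08}. Brannan, Culf and Vernooij \cite{BCV25} carried the constructions of Harrow and Margulis over to discrete quantum groups with property (T) in the sense of Fima \cite{Fim10}.

The purpose of this note is to prove their theorems by elementary means. The first and principal one is the following (cf.\ Section \ref{sec:background} for the terminology). For a finite set $E\subset\Irred(\cqG)$, put
\[
\dim E=\sum_{x\in E}\dim x,\qquad d_E=\sum_{x\in E}(\dim x)^2 .
\]

\begin{theoremA}[\cite{BCV25}]
Let $(E,\epsilon)$ be a Kazhdan pair for a discrete quantum group $\dqG$. Let $U$ be an irreducible unitary representation of $\dqG$ on $\C^n$, with components $U^x=\sum_{i,j}e_{ij}\otimes U^x_{ij}$. Then
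\[
\Psi_U:\M_n\to\M_n,\qquad \Psi_U(m)=\frac1{\dim E}\sum_{x\in E}\sum_{i,j=1}^{\dim x}U^x_{ij}\,m\,(U^x_{ij})^*,
\]
is a bistochastic quantum channel of degree at most $d_E$, and
\[
h_Q(\Psi_U)\ge\frac{\epsilon^2}{4\dim E}.
\]
If $E$ is symmetric, then $\Psi_U$ is undirected and $\lambda_2(\Psi_U)\le 1-\epsilon^2/(2\dim E)$. In particular, irreducible representations whose finite dimensions tend to infinity give a quantum expander family of bounded degree.
\end{theoremA}

The second concerns quantum Schreier graphs (cf.\ Section \ref{sec:schreier}).

\begin{theoremB}[\cite{BCV25}]
Let $(E,\epsilon)$ be a symmetric Kazhdan pair for $\dqG$, let $A$ be the adjacency operator of the associated quantum Cayley graph, and put $\lambda=\min_{x\in E}(\dim x)/d_E$. For every finite-dimensional coideal $M\subseteq\ell^\infty(\dqG)$, the map $\Phi=d_E^{-1}A|_M$ is bistochastic and undirected for the canonical trace of $M$, and
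\[
\lambda_2(\Phi)\le 1-\frac{\lambda\epsilon^2}{2},\qquad h_Q(\Phi)\ge\frac{\lambda\epsilon^2}{4}.
\]
In particular, coideals whose finite dimensions tend to infinity give an expander family of $d_E$-regular quantum Schreier graphs.
\end{theoremB}

These statements contain those of \cite{BCV25}, with two small additions that come for free. The expansion bound in Theorem A does not require $E$ to be symmetric, and Theorem B identifies the invariant state and bounds the edge expansion as well as the spectral gap.

For a group, both theorems are quickly proved by applying the Kazhdan inequality on $L^2(M)$, where $M$ is $\M_n$ or the algebra of functions on a coset space. For a quantum group, the work lies in showing that $L^2(M)$ carries a \emph{unitary} representation and in finding its invariant vectors. For Theorem A, this is done in \cite{BCV25} using Fima's theorem that property~(T) implies unimodularity, the contragredient of $U$ \cite{DSV17}, and the description of the fixed points of a unital channel. For Theorem B, it is done using Vaes' unitary implementation theorem \cite{Vae01}, the quantum Bohr compactification \cite{Sol05}, and the admissibility of finite-dimensional representations.

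We replace all of these by one observation (Lemma \ref{lem:unitary}). An action on $M$ assigns a square matrix $W^x$ to each $x\in\Irred(\cqG)$, and the squared singular values of $W^x$ have mean $1$. Hence $|\det W^x|\le1$, with equality only if $W^x$ is unitary. But $|\det W^x|\,|\det W^{\bar x}|=1$, so equality holds.

The other ingredients are familiar. Encoding an action by its coefficient matrix with respect to the canonical trace is standard for quantum automorphism groups \cite{Ban99}. The sum of squares in Proposition \ref{prop:gap} is the one used by Kyed \cite[Theorem 2.6]{Kye11}, and the resulting estimate is that of \cite[Section 3]{BCV25}. Testing it on a projection minus its trace is the device of \cite[Proposition 2.1]{LZ08}, and amounts to the easy half of Hastings' Cheeger inequality \cite{Has07}. That unimodularity can be avoided in finite dimensions is also to be expected: So{\l}tan \cite{Sol05} showed that finite-dimensional representations factor through the Kac quotient, and Daws \cite{Daw13} showed that they are admissible. What we contribute is the determinant argument, which we have not seen elsewhere, and the resulting common proof. None of the results in this paragraph or the two before it is assumed.

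Section \ref{sec:background} fixes the definitions. Section \ref{sec:expanders} contains the argument and proves Theorem~A, and Section \ref{sec:schreier} reads off Theorem B. We close with some comments in Section \ref{sec:discussion}.

\section{Background}\label{sec:background}

\subsection{Quantum expanders}

Let $M=\bigoplus_a\M_{n_a}$ be a C*-algebra of finite dimension $N=\sum_a n_a^2$. Its \emph{canonical trace} is the state $\tau=N^{-1}\sum_a n_a\Tr_{\M_{n_a}}$. On $\M_n$ this is $\frac1n\Tr$. We write $L^2(M)$ for $M$ with the inner product $\langle m,m'\rangle=\tau(m^*m')$ and norm $\|\cdot\|_2$. Adjoints of maps $M\to M$ are taken in $L^2(M)$.

Every orthonormal basis $b_1,\dots,b_N$ of $L^2(M)$ satisfies
\begin{equation}\label{eq:basis}
\sum_r b_r^*b_r=N1 .
\end{equation}
Indeed, the sum is unchanged by a unitary change of basis, and the identity is immediate for the rescaled matrix units $\sqrt{N/n_a}\,e^a_{ij}$. Since $\tau$ is a trace, the inner product is real on self-adjoint elements, so the $b_r$ can be chosen self-adjoint.

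\begin{definition}
A map $\Phi:M\to M$ is \emph{bistochastic} if it is unital, completely positive and $\tau$-preserving. Its \emph{quantum edge expansion} is
\[
h_Q(\Phi)=\inf\left\{\frac{\tau((1-p)\Phi(p))}{\min\{\tau(p),\tau(1-p)\}}\;:\;p\in M\text{ a projection},\ p\ne0,1\right\}.
\]
It is \emph{undirected} if $\Phi=\Phi^*$, and then $\lambda_2(\Phi)$ denotes its largest eigenvalue on $1^\perp$. When $M=\M_n$, its \emph{degree} is the least number of Kraus operators needed to represent it.
\end{definition}

\subsection{Quantum groups}

We follow the conventions of \cite{BCV25,Fim10}; see also \cite[Chapter 1]{NT13}. Let $\cqG$ be a compact quantum group, and realise each $x\in\Irred(\cqG)$ on $\mathcal H_x=\C^{\dim x}$. The discrete dual $\dqG$ is described by the algebra $\ell^\infty(\dqG)=\prod_x B(\mathcal H_x)$ of bounded families. Components are denoted by superscripts. The comultiplication is the coassociative normal unital $*$-homomorphism $\hat\Delta$ determined by
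\[
\hat\Delta(a)^{x,y}\,S=S\,a^z\qquad\big(S\in\mathrm{Mor}(z,x\otimes y)\big).
\]
The counit $\cou$ is the component at the trivial representation, so $(\cou\otimes\id)\hat\Delta=\id=(\id\otimes\cou)\hat\Delta$.

We need one basic fact, the existence of conjugates \cite[Section 2.2]{Fim10}. There is a dimension-preserving involution $x\mapsto\bar x$ of $\Irred(\cqG)$ such that $x\otimes\bar x$ has an invariant vector $t=\sum_{i,j}F_{ij}\,e_i\otimes e_j$ whose coefficient matrix $F$ is invertible. By the definition of $\hat\Delta$,
\begin{equation}\label{eq:conjugate}
\hat\Delta(a)^{x,\bar x}\,t=\cou(a)\,t\qquad\big(a\in\ell^\infty(\dqG)\big).
\end{equation}

A \emph{unitary representation} of $\dqG$ on $\mathcal K$ is a unitary $U\in\ell^\infty(\dqG)\mathbin{\overline\otimes}B(\mathcal K)$ with $(\hat\Delta\otimes\id)U=U_{13}U_{23}$. It is \emph{irreducible} if $1\otimes m$ commutes with $U$ only for scalar $m$. A vector $\xi\in\mathcal K$ is \emph{invariant} if $U^x(\eta\otimes\xi)=\eta\otimes\xi$ for all $x$ and all $\eta\in\mathcal H_x$.

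\begin{definition}
A finite set $E\subset\Irred(\cqG)$ and a number $\epsilon>0$ form a \emph{Kazhdan pair} if the following holds. Whenever a unitary representation $U$ on $\mathcal K$ has no non-zero invariant vector, each $\xi\in\mathcal K$ satisfies
\[
\|(U^x-1)(\eta\otimes\xi)\|\ge\epsilon\|\xi\|
\]
for some $x\in E$ and some unit vector $\eta\in\mathcal H_x$. The pair is \emph{symmetric} if $E=\bar E$.
\end{definition}

Property (T) will enter only through the given Kazhdan pair.

\begin{definition}
An \emph{action} of $\dqG$ on a finite-dimensional C*-algebra $M$ is a unital $*$-homomorphism $\alpha:M\to\ell^\infty(\dqG)\otimes M$ with $(\hat\Delta\otimes\id)\alpha=(\id\otimes\alpha)\alpha$ and $(\cou\otimes\id)\alpha=\id$. It is \emph{ergodic} if $\alpha(m)=1\otimes m$ only for scalar $m$.
\end{definition}

\section{Quantum expanders from ergodic actions}\label{sec:expanders}

Let $\alpha$ be an action of a discrete quantum group $\dqG$ on a C*-algebra $M$ of finite dimension $N$. Its components $\alpha^x:M\to B(\mathcal H_x)\otimes M$ define completely positive maps
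\[
T_x=(\Tr\otimes\id)\alpha^x:M\to M,\qquad T_x1=(\dim x)1 .
\]
We first turn $\alpha$ into a unitary representation. Property (T) plays no part in this step.

\begin{lemma}\label{lem:unitary}
There is a unitary representation $W$ of $\dqG$ on $L^2(M)$ such that
\begin{equation}\label{eq:W}
(W^x)^*(\eta\otimes m)=\alpha^x(m)(\eta\otimes1)\qquad(\eta\in\mathcal H_x,\ m\in M).
\end{equation}
Moreover, $T_x^*=T_{\bar x}$ for all $x$.
\end{lemma}

\begin{proof}
Take a self-adjoint orthonormal basis $(b_r)$ of $L^2(M)$, with corresponding matrix units $e_{rs}\in B(L^2(M))$. Write $\alpha(b_r)=\sum_s w_{rs}\otimes b_s$ and put $W=\sum_{r,s}w_{rs}\otimes e_{rs}$. Since $\alpha$ is an action,
\[
w_{rs}^*=w_{rs},\qquad \hat\Delta(w_{rs})=\sum_q w_{rq}\otimes w_{qs},\qquad \cou(w_{rs})=\delta_{rs}.
\]
The first relation gives \eqref{eq:W} and the second gives $(\hat\Delta\otimes\id)W=W_{13}W_{23}$. We must show that each $W^x$ is unitary.

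Applying $(\id\otimes\tau)\alpha$ to \eqref{eq:basis} yields $\sum_{r,s}w_{rs}^2=N1$. So the positive matrix $(W^x)^*W^x$, of size $N\dim x$, has trace $N\dim x$. By the inequality of arithmetic and geometric means for its eigenvalues,
\begin{equation}\label{eq:amgm}
|\det W^x|\le1,\quad\text{with equality only if $W^x$ is unitary.}
\end{equation}
Now take $a=w_{rs}$ in \eqref{eq:conjugate}. The vector $(X\otimes Y)t$ has coefficient matrix $XFY^{\mathsf T}$, and the transpose of a self-adjoint matrix is its entrywise conjugate. Hence $\sum_q w^x_{rq}\,F\,\overline{w^{\bar x}_{qs}}=\delta_{rs}F$, that is,
\begin{equation}\label{eq:inverse}
W^x\,(F\otimes1)\,\overline{W^{\bar x}}=F\otimes1 .
\end{equation}
As $F$ is invertible, $|\det W^x|\,|\det W^{\bar x}|=1$. By \eqref{eq:amgm} for $x$ and $\bar x$, the matrix $W^x$ is unitary.

Equation \eqref{eq:inverse} now reads $\overline{w^{\bar x}_{rs}}=F^{-1}w^x_{sr}F$, so the real numbers $\Tr w^{\bar x}_{rs}$ and $\Tr w^x_{sr}$ are equal. Since $T_xb_r=\sum_s(\Tr w^x_{rs})b_s$, this says that $T_{\bar x}=T_x^*$.
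\end{proof}

From here on, the argument is the same as for groups.

\begin{proposition}\label{prop:gap}
Suppose that $\alpha$ is ergodic and that $(E,\epsilon)$ is a Kazhdan pair. Let $(c_x)_{x\in E}$ be positive numbers with $\sum_{x\in E}c_x\dim x=1$, and put $c=\min_{x\in E}c_x$. Then $\Phi=\sum_{x\in E}c_xT_x^*$ is bistochastic and $h_Q(\Phi)\ge c\epsilon^2/4$. If also $E=\bar E$ and $c_{\bar x}=c_x$ for all $x\in E$, then $\Phi$ is undirected and $\lambda_2(\Phi)\le1-c\epsilon^2/2$.
\end{proposition}

\begin{proof}
Since $T_x^*=T_{\bar x}$, both $\Phi$ and $\Phi^*$ are unital and completely positive, and they coincide in the symmetric case. In particular, $\Phi$ is bistochastic.

By \eqref{eq:W}, a vector $m$ is $W$-invariant exactly when $\alpha(m)=1\otimes m$, that is, when $m\in\C1$. So $W$ restricts to a unitary representation on $1^\perp$ with no non-zero invariant vector. For $m\in1^\perp$ and any orthonormal bases $(\eta^x_j)_j$ of the spaces $\mathcal H_x$, unitarity and \eqref{eq:W} give
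\[
\sum_j\|(W^x-1)(\eta^x_j\otimes m)\|^2=2(\dim x)\|m\|_2^2-2\re\langle m,T_xm\rangle .
\]
By the definition of a Kazhdan pair, the bases can be chosen so that one term on the left, for one $x\in E$, is at least $\epsilon^2\|m\|_2^2$. Multiplying by $c_x/2$ and summing over $E$, we get
\begin{equation}\label{eq:gap}
\re\langle m,m-\Phi(m)\rangle\ge\frac{c\epsilon^2}{2}\|m\|_2^2\qquad(m\in1^\perp).
\end{equation}
This is the bound on $\lambda_2$. For a projection $p$, take $m=p-\tau(p)1$. As $\Phi$ is bistochastic, \eqref{eq:gap} becomes
\[
\tau((1-p)\Phi(p))\ge\frac{c\epsilon^2}{2}\,\tau(p)\tau(1-p)\ge\frac{c\epsilon^2}{4}\min\{\tau(p),\tau(1-p)\}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem A]
On $M=\M_n$, put $\alpha(m)=U^*(1\otimes m)U$. This is an action. Indeed, $(\hat\Delta\otimes\id)\alpha(m)$ and $(\id\otimes\alpha)\alpha(m)$ both equal $U_{23}^*U_{13}^*(1\otimes1\otimes m)U_{13}U_{23}$, and $(\cou\otimes\id)U$ is an idempotent unitary, hence $1$. The action is ergodic because $U$ is irreducible. We have
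\[
T_x(m)=\sum_{i,j}(U^x_{ij})^*\,m\,U^x_{ij},\qquad\text{so}\qquad T_x^*(m)=\sum_{i,j}U^x_{ij}\,m\,(U^x_{ij})^* .
\]
Thus $\Psi_U$ is the map $\Phi$ of Proposition \ref{prop:gap} for the weights $c_x=1/\dim E$. This gives every claim except the bound on the degree, which holds because the formula for $\Psi_U$ has $d_E$ Kraus operators.
\end{proof}

\section{Coideals and quantum Schreier graphs}\label{sec:schreier}

Let $(E,\epsilon)$ be a symmetric Kazhdan pair. The adjacency operator of the quantum Cayley graph \cite{Was23} is convolution by the central projection $p_E$ supported on $E$. Written out as in \cite[Section 5]{BCV25}, it is
\[
A=(\omega_E\otimes\id)\hat\Delta,\qquad\text{where}\quad\omega_E(a)=\sum_{x\in E}(\dim x)\Tr(a^x).
\]
Note that $A1=d_E1$, which is the meaning of $d_E$-regularity.

\begin{definition}
A \emph{coideal} is a unital von Neumann subalgebra $M\subseteq\ell^\infty(\dqG)$ for which $\hat\Delta(M)\subseteq\ell^\infty(\dqG)\mathbin{\overline\otimes}M$. Its \emph{quantum Schreier graph} is the pair $(M,A|_M)$.
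\end{definition}

\begin{proof}[Proof of Theorem B]
The restriction $\alpha=\hat\Delta|_M$ is an action. It is ergodic, because applying $\id\otimes\cou$ to $\hat\Delta(m)=1\otimes m$ gives $m=\cou(m)1$. Since $E=\bar E$,
\[
A|_M=\sum_{x\in E}(\dim x)T_x=\sum_{x\in E}(\dim x)T_x^* .
\]
Apply Proposition \ref{prop:gap} with $c_x=(\dim x)/d_E$, for which $c=\lambda$.
\end{proof}

\section{Discussion}\label{sec:discussion}

\subsection{The invariant state}

In \cite{BCV25}, an invariant state on a finite-dimensional coideal is produced by averaging over the Bohr compactification, and the representation on $L^2(M)$ is described in terms of that state. Here the order is reversed. The unitary $W^x$ preserves $\mathcal H_x\otimes1^\perp$, so \eqref{eq:W} gives $(\id\otimes\tau)\alpha(m)=\tau(m)1$. The canonical trace is therefore invariant under every action of every discrete quantum group on $M$. Up to normalisation, it is the trace used in \cite{BCV25} to define undirected quantum graphs. The eigenvalues of $A|_M$ do not depend on a choice of inner product, so the number $\lambda_2$ in Theorem B is the one considered there.

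\subsection{The role of property (T)}

For each channel, the Kazhdan inequality is applied to a single finite-dimensional representation, namely $W$ on $1^\perp$. We never use that $\dqG$ is unimodular or that $E$ generates. The bounds for the maps $\Psi_U$ and $A|_M$, defined by the formulas above, therefore hold whenever $(E,\epsilon)$ satisfies the Kazhdan inequality for these representations alone. This is the analogue of weakening property (T) to property $(\tau)$ for groups. The problem raised in \cite{BCV25} of finding further examples with large finite-dimensional irreducible representations or coideals is not addressed here.

\end{document}
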